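\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title{Symplectic geometry of uniruled pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor in a smooth projective variety $X$ of any dimension, and let $0\le t\le 1$. We prove that pseudo-effectivity of $K_X+tD$ is a symplectic deformation invariant among pairs whose boundary is not uniruled, or is nef, or has a multiple that moves. For a non-uniruled boundary, it is detected by relative Gromov--Witten invariants with one point insertion. For big boundaries, we deduce the invariance of log general type in all dimensions and of the log Kodaira dimension in dimension at most $3$.
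\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the part of the birational geometry of a pair that is determined by its symplectic topology. We work over the complex numbers, and begin with the definitions.

\begin{defn}
A \emph{smooth pair} $(X,D)$ consists of a smooth connected projective variety $X$ of dimension $n\ge 2$ and a smooth connected divisor $D\subset X$. A \emph{free} (resp.\ \emph{very free}) curve in a smooth variety $V$ is a non-constant map $f:\PP^1\to V$ with $f^*T_V$ globally generated (resp.\ ample).
\end{defn}

\begin{defn}
Two smooth pairs $(X,D)$ and $(X',D')$ are \emph{symplectic deformation equivalent} if there are a diffeomorphism $\varphi:X\to X'$ with $\varphi(D)=D'$ and a path of symplectic forms on $X$, all non-degenerate on $D$, from a K\"ahler form on $X$ to the pull-back of a K\"ahler form on $X'$.
\end{defn}

The subject starts with the following theorem of Koll\'ar and Ruan.

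\begin{thm}[\cite{Kol98}, \cite{Ruan}]\label{thm:KR}
A smooth projective variety is uniruled if and only if it has a non-zero genus zero Gromov--Witten invariant, in a non-zero class, with a point insertion. In particular, uniruledness is a symplectic deformation invariant.
\end{thm}

Koll\'ar conjectured that rational connectedness is also invariant. After work of Voisin \cite{Voisin}, Tian \cite{Tian} proved this for threefolds. Wu \cite{Wu1} proved it when one of the two varieties is Fano.

By \cite{BDPP}, Theorem \ref{thm:KR} says that pseudo-effectivity of $K_X$ is a symplectic invariant. We ask the same question for $K_X+tD$. Related questions were studied by McLean \cite{McL} for affine varieties and by Li and Ning \cite{LN} in real dimension four. Our answer covers all boundaries except those of the following kind.

\begin{defn}
The divisor $D$ is \emph{negatively uniruled} if it is uniruled and $D\cdot C<0$ for every free curve $C$ in $D$.
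\end{defn}

A divisor that is nef, or has a multiple that moves, is not negatively uniruled (Lemma \ref{lem:uniruledD}).

\begin{thm}\label{thm:main}
Let $(X,D)$ and $(X',D')$ be symplectic deformation equivalent smooth pairs. Assume that neither $D$ nor $D'$ is negatively uniruled. Then, for every $t\in[0,1]$, the class $K_X+tD$ is pseudo-effective if and only if $K_{X'}+tD'$ is.
\end{thm}

If $D$ is not uniruled, then neither is $D'$, by Theorem \ref{thm:KR}. In this case nothing has to be assumed about $(X',D')$, and no positivity is required of $D$. This is the main case, and it follows from a criterion in terms of relative invariants. For $\beta\in H_2(X,\ZZ)$ with $d=-K_X\cdot\beta\ge2$ and $u=D\cdot\beta\ge0$, put
\[
p_\beta(X,D)=\langle \tau_{d-2}[pt]\mid \underbrace{(1,1_D),\dots,(1,1_D)}_{u}\rangle^{X,D}_{0,\beta}.
\]
Here all contact orders are $1$, and the contact points are unconstrained.

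\begin{thm}\label{thm:criterion}
Let $(X,D)$ be a smooth pair with $D$ not uniruled. Let $t\in[0,1]$, let $A$ be a nef $\RR$-divisor, and put $\xi=K_X+tD+A$. The following are equivalent.
\begin{enumerate}
\item $\xi$ is not pseudo-effective.
\item There is a free curve $C$ in $X$ with $\xi\cdot C<0$.
\item There is a class $\beta$ with $\xi\cdot\beta<0$ and $p_\beta(X,D)>0$.
\item There is a class $\beta$ with $\xi\cdot\beta<0$ and $p_\beta(X,D)\ne0$.
\end{enumerate}
\end{thm}

Our third theorem concerns the log Kodaira dimension $\bar\kappa(X,D)=\kappa(X,K_X+D)$.

\begin{thm}\label{thm:kodaira}
Let $(X,D)$ and $(X',D')$ be symplectic deformation equivalent smooth pairs of dimension $n$, with $D$ and $D'$ big. Then $\bar\kappa(X,D)=\bar\kappa(X',D')$ in each of the following cases:
\begin{enumerate}
\item one of the two numbers is $-\infty$ or $n$;
\item the varieties $D$ and $D'$ have the same Kodaira dimension;
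\item $n\le3$.
\end{enumerate}
\end{thm}

Here is the idea of the proof of Theorem \ref{thm:criterion}. The argument of Koll\'ar and Ruan does not apply directly, for two reasons. First, rational curves may pass through a general point even when $\xi$ is pseudo-effective, and attaching non-free curves to them can make the $\xi$-degree negative. Second, a free curve that is minimal among the $\xi$-negative ones can still break. We must therefore control the boundary of the moduli space, which can have arbitrary excess dimension.

We cut a relative stable map at each node that maps to a special point of $X$ or of $D$, and keep the piece containing the marked point. All non-constant components of this piece move in covering families. A logarithmic dimension count shows that, if the map contributes to $p_\beta$, then the piece has $\xi$-degree at most $\xi\cdot\beta$. This one inequality gives both the vanishing and the non-vanishing.

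The idea of computing the cotangent class on the marked component, and the positivity of this class, come from \cite[Section 2]{Wu1}, which builds on work of Starr and on a preprint of OpenAI. That paper treats absolute invariants, under sign or degree conditions on the rational curves. The step from (1) to (2) rests on a recent theorem of Xu \cite{Xu}; see also \cite{CT}. The new ingredient here is Proposition \ref{prop:core}.

These results fall short of a complete answer. We do not treat negatively uniruled boundaries; Remark \ref{rem:limit} shows where the proof stops. Nor do we settle whether the Kodaira dimension of a variety without boundary is a symplectic invariant, a question discussed in \cite{Wu2}.

\section{Relative Gromov--Witten invariants}

\subsection{Relative stable maps}
Fix a smooth pair $(X,D)$ and a class $\beta$ with $d=-K_X\cdot\beta\ge2$ and $u=D\cdot\beta\ge0$. Let $M$ be the stack of genus zero relative stable maps of class $\beta$, with one absolute marking $p$ and $u$ relative markings of contact order $1$. It is a proper Deligne--Mumford stack with a virtual class of dimension $n+d-2$ \cite{Li1}, \cite{Li2}.

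A point of $M$ is a map $f:C\to X[m]$, where $X[m]$ is obtained by attaching to $X$ along $D$ a chain of $m\ge0$ $\PP^1$-bundles over $D$. We call these bundles \emph{bubbles}. The following conditions hold.
\begin{itemize}
\item The preimage of the singular locus of $X[m]$ consists of nodes. The two branches at such a node lie on opposite sides and have equal contact orders.
\item The preimage of the last copy of $D$ is the reduced divisor of relative markings.
\item The automorphism group, which includes the scalings of the bubbles, is finite.
\end{itemize}
We write $\bar f:C\to X$ for the composition of $f$ with the projection $X[m]\to X$.

A \emph{block} of $C$ is a connected component of the union of the components contracted by $\bar f$. The \emph{special points} of a block, or of a component, are the markings on it and the nodes joining it to the rest of $C$.

\begin{lem}\label{lem:block}
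Let $B$ be a block with image $y$.
\begin{enumerate}
\item If $y\notin D$, then $B$ has at least three special points, and at least as many as any one of its components.
\item Suppose $y\in D$ and that $\bar f$ maps no component adjacent to $B$ into $D$. Then the number of relative markings on $B$ equals the sum of the contact orders with $D$ of the adjacent components, taken at the nodes joining them to $B$. In particular, it is positive.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $B$ is a tree whose components each have at least three special points, by stability. Both claims follow.

In (2), $f$ maps $B$ to the chain of fibers over $y$ in the bubbles, and maps the adjacent components to $X$. Let $a_i$ be the degree of $B$ over the $i$-th fiber. Since contact orders match, $a_1$ is the sum in the statement and $a_i=a_{i+1}$. The last degree $a_m$ is the number of relative markings on $B$.
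\end{proof}

For $x\in X\setminus D$, let $M_x$ be the fiber over $x$ of evaluation at $p$. It has a virtual class in $A_{d-2}(M_x)_\QQ$. Let $L$ be the cotangent line bundle at $p$ and let $\psi=c_1(L)$. Then
\[
p_\beta(X,D)=\int_{[M_x]^{\mathrm{vir}}}\psi^{d-2}.
\]

\subsection{Invariance}
We use the following theorem of Maulik and Pandharipande.

\begin{thm}[{\cite[Theorem 2]{MP}}]\label{thm:MP}
The descendant relative Gromov--Witten theory of a smooth pair $(X,D)$ can be uniquely and effectively reconstructed from the Gromov--Witten theories of $X$ and $D$ and the restriction map $H^*(X,\QQ)\to H^*(D,\QQ)$.
\end{thm}

\begin{cor}\label{cor:invariance}
A symplectic deformation equivalence $\varphi:(X,D)\to(X',D')$ identifies the canonical classes and the classes of the boundaries, and $p_\beta(X,D)=p_{\varphi_*\beta}(X',D')$.
\end{cor}

\begin{proof}
The first Chern class and the orientations of $X$ and $D$ are constant along the path of forms. Both $\varphi$ and $\varphi|_D$ are symplectic deformation equivalences. They therefore identify the absolute theories, because the algebraic and symplectic invariants agree \cite{LT}, \cite{Sie}. They also identify the restriction maps. Apply Theorem \ref{thm:MP}.
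\end{proof}

\subsection{The cotangent class}
The \emph{root} of a map in $M_x$ is the component containing $p$. We regard it as a stable map to $X$, marked by all its special points.

\begin{lem}\label{lem:root}
Let $Z\subset M_x$ be an integral closed substack. Suppose that the root of a general map in $Z$ has class $\beta_0$ and $r$ special points. Then there are a normal projective variety $Z'$, a generically finite surjection $Z'\to Z$, and a morphism $\rho:Z'\to\Mbar_{0,r}(X,\beta_0)$ sending a general map to its root, such that $\psi=\rho^*\psi_1$ on $Z'$. In particular, if $\int_Z\psi^{\dim Z}\ne0$, then $\rho$ is generically finite onto its image.
\end{lem}

\begin{proof}
Choose $Z'$ so that the components and nodes of the generic curve are defined over its function field. The nodes on the root extend to sections of the nodal locus. Cut the family along these sections and keep the piece containing $p$. This is a family of $r$-pointed prestable maps to $X$, and its stabilization defines $\rho$.

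In every fiber, the component containing $p$ lies in $X$ and keeps all its special points. So stabilization does not contract it, and the cotangent lines agree. The last claim follows from the projection formula.
\end{proof}

The next lemma is the relative form of \cite[Lemma 2.3]{Wu1}. We include a proof.

\begin{lem}\label{lem:positive}
The class $\psi$ is nef on $M_x$. Let $Z\subset M_x$ be an integral closed substack whose general member is a map $\PP^1\to X$ that is birational onto its image. Then $\int_Z\psi^{\dim Z}>0$.
\end{lem}

\begin{proof}
Consider a family over a smooth complete curve. If the general root is contracted, then Lemma \ref{lem:root} shows that $\psi$ is pulled back from the nef class $\psi_1$ on $\Mbar_{0,r}$. Otherwise choose a local function vanishing at $x$ whose pull-back to the general root vanishes at $p$ to a finite order $b$. Its leading coefficient is a non-zero regular section of $L^{\otimes b}$. So $\psi$ is nef.

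It remains to show that $\psi$ is big on $Z$. Embed $X$ in $\PP^N$. Choose homogeneous coordinates, all non-zero at $x$, whose zeros on a general map in $Z$ are simple and pairwise distinct. Let $s$ be the total number of these zeros. Marking them gives a morphism $Z'\to\Mbar_{0,1+s}(X,\beta)$, where $Z'$ is a projective variety generically finite over $Z$.

Neither the relative markings nor the new ones map to $x$. So in both families a contracted root carries only the marking $p$, and each branch attached to it contains a non-constant component. It follows that both cotangent lines at $p$ are pulled back from $\Mbar_{0,1}(X,\beta)$, and hence agree.

Let $\bar L$ be the pull-back to $Z'$ of the first cotangent line of $\Mbar_{0,1+s}$. Stabilizing the domain gives a non-zero map $\bar L\to L$. A map to $\PP^N$ is determined by the zeros of its coordinates and its value at $p$. Thus $Z'\to\Mbar_{0,1+s}$ is generically finite onto its image, and this image meets $\mathcal M_{0,1+s}$. By \cite{Kap}, the first cotangent line defines a morphism on $\Mbar_{0,1+s}$ that embeds $\mathcal M_{0,1+s}$. Hence $\bar L$ is big, and so is $L$.
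\end{proof}

\section{Curves through a general point}

\subsection{A logarithmic dimension count}
Fix a countable algebraically closed field $k\subset\CC$ over which $X$ and $D$ are defined. A complex point of a $k$-variety is \emph{generic} if it lies on no proper subvariety defined over $k$. We call a point of $X$ \emph{good} if it is generic in $X$ or generic in $D$.

A non-constant map $\PP^1\to X$ is \emph{dominant} if its image contains a good point and is not contained in $D$.

\begin{lem}\label{lem:count}
Let $g:\PP^1\to X$ be a dominant map of class $\gamma$. Let $q_1,\dots,q_r$ be distinct points of $\PP^1$ that include $g^{-1}(D)$. Let $l$ be the number of indices $j$ for which $g(q_j)$ is good, and put
\[
e=-(K_X+D)\cdot\gamma+l .
\]
Then $g$ is free, and the point $[g,q_1,\dots,q_r]$ of $\Mbar_{0,r}(X,\gamma)$ has transcendence degree at most $n-3+e$ over $k$. If $l\ge1$, then $e\ge2$.
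\end{lem}

\begin{proof}
Take a smooth irreducible $k$-variety $S$, \'etale over the reduced closure of this point, and a generic point $s\in S$ over it. After shrinking $S$, we may assume that the contact orders at the $q_j$ are constant in the family.

The closure of the image of the universal curve is an irreducible $k$-subvariety of $X$. It contains a good point and is not contained in $D$, so it equals $X$. By generic smoothness, the evaluation map is submersive at a general point of the fiber over $s$. Hence $g$ is free.

Let $N$ be the cokernel of the injection
\[
T_{\PP^1}\Bigl(-\sum q_j\Bigr)\longrightarrow g^*T_X(-\log D).
\]
First order deformations of the pointed map that preserve the contact orders are given by $H^0(N)$. So we have an injection $T_sS\to H^0(N)$. Moreover
\[
\chi(N)=n-(K_X+D)\cdot\gamma-(3-r).
\]

Put $V_j=D$ if $g(q_j)\in D$, and $V_j=X$ otherwise. There is a surjection $N\to T_{g(q_j)}V_j$ that records the motion of $g(q_j)$. Suppose $g(q_j)$ is not good. Then the $j$-th evaluation $S\to V_j$ is not dominant, so the image $W_j\subset T_{g(q_j)}V_j$ of $T_sS$ is a proper subspace.

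Let $N'\subset N$ be the subsheaf of sections whose values lie in $W_j$ for all such $j$. It has colength at least $r-l$, and $H^0(N')$ contains $T_sS$. By the submersivity above, $N'$ is generically generated by global sections. On $\PP^1$ this implies $H^1(N')=0$. Therefore
\[
\dim S\le\chi(N')\le\chi(N)-(r-l)=n-3+e .
\]
If $l\ge1$, then $S$ dominates $X$ or $D$. So $\dim S\ge n-1$ and $e\ge2$.
\end{proof}

\subsection{The main estimate}
From now on $x$ is a generic point of $X$.

\begin{prop}\label{prop:core}
Assume that $D$ is not uniruled. Let $Z\subset M_x$ be an integral closed substack of dimension $d-2$ with $\int_Z\psi^{d-2}\ne0$. Let $f:C\to X[m]$ be a very general point of $Z$.
\begin{enumerate}
\item There is a non-empty set of components of $C$, on each of which $\bar f$ is free, whose total class $\gamma$ satisfies
\[
(K_X+tD+A)\cdot\gamma\le(K_X+tD+A)\cdot\beta
\]
for all $t\in[0,1]$ and all nef $A$.
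\item If $\bar f$ is non-constant on only one component, then $m=0$ and $C=\PP^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a countable algebraically closed field $k'\supset k(x)$ over which $Z$ and the data of Lemma \ref{lem:root} are defined. We take $f$ to be generic over $k'$.

Cut $C$ at all nodes whose image under $\bar f$ is not good. Let $G$ be the connected piece containing $p$. Every component of $G$ has a special point with good image.

A rational curve in $D$ cannot pass through a generic point of $D$, because $D$ is not uniruled. Hence every component of $G$ on which $\bar f$ is non-constant is dominant, and so is free. Let $\gamma$ be the total class of these components.

If a block has a component in $G$, then its image is good. So the whole block and all adjacent components lie in $G$. In particular $\gamma\ne0$, and Lemma \ref{lem:block} applies to every block in $G$.

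Let $u'\le u$ be the number of relative markings on $G$ with good image. Each of them lies either on a dominant component, at a point over $D$, or on a block in $G$. By Lemma \ref{lem:block}(2),
\begin{equation}\label{eq:contact}
D\cdot\gamma\ge u'.
\end{equation}

Form the tree whose vertices are the dominant components and the blocks of $G$. For a vertex $v$, let $\gamma_v$ be its class and $l_v$ the number of its special points with good image. Put
\[
e_v=-(K_X+D)\cdot\gamma_v+l_v .
\]
These special points are $p$, the $u'$ relative markings, and the two ends of each edge. A tree has one more vertex than it has edges, so
\begin{equation}\label{eq:sum}
\sum_v(e_v-2)=-(K_X+D)\cdot\gamma+u'-1 .
\end{equation}
Every term on the left is non-negative. For blocks this is Lemma \ref{lem:block}. For dominant components it is Lemma \ref{lem:count}, since their special points include all their points over $D$.

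Let $v_0$ be the vertex containing $p$. We claim that
\begin{equation}\label{eq:root}
e_{v_0}\ge d+1 .
\end{equation}
By Lemma \ref{lem:root}, the marked root has transcendence degree $d-2$ over $k'$.

If the root is non-constant, it therefore has transcendence degree at least $d-2$ over $k(x)$, and at least $n+d-2$ over $k$. Then \eqref{eq:root} follows from Lemma \ref{lem:count}.

If the root is contracted and has $r$ special points, then $r-3\ge d-2$. Lemma \ref{lem:block}(1) gives $e_{v_0}=l_{v_0}\ge r\ge d+1$. This proves the claim.

Combining \eqref{eq:sum} and \eqref{eq:root} gives
\begin{equation}\label{eq:log}
-(K_X+D)\cdot\gamma+u'\ \ge\ d+\sum_{v\ne v_0}(e_v-2)\ \ge\ d .
\end{equation}
Together with \eqref{eq:contact}, this yields
\[
(K_X+tD)\cdot\gamma\le(u'-d)-(1-t)u'\le -d+tu=(K_X+tD)\cdot\beta .
\]
Since $\beta-\gamma$ is effective, $A\cdot\gamma\le A\cdot\beta$. This proves (1).

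Now suppose that there is only one non-constant component. Then $\gamma=\beta$, and the left side of \eqref{eq:log} is $d-u+u'$. Hence $u'=u$, and $e_v=2$ for all $v\ne v_0$.

Each block meets the rest of $C$ in one node. By Lemma \ref{lem:block}(1), there is then no block over $X\setminus D$. A block over $D$ carries a relative marking by Lemma \ref{lem:block}(2), and so lies in $G$ because $u'=u$. Since $e_v=2$, it carries exactly one relative marking. It therefore has degree $1$ over each fiber of the chain, and by stability it has no other components.

So each bubble contains only fibers, mapped isomorphically and with no special points except their two ends. Scaling a bubble would give infinitely many automorphisms. Hence $m=0$, there are no blocks, and $C=\PP^1$.
\end{proof}

\begin{rem}\label{rem:limit}
If $D$ is negatively uniruled, then $G$ can contain curves that cover $D$. They are not free in $X$, and they can absorb contact orders, so \eqref{eq:contact} can fail. This is the reason for the hypothesis in Theorem \ref{thm:main}.
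\end{rem}

\section{Symplectic invariance}

\subsection{Negative free curves}
We need the following recent result.

\begin{thm}[{\cite[Theorem 1.1]{Xu}}]\label{thm:Xu}
The smooth locus of a positive dimensional klt Fano variety contains a free curve.
\end{thm}

\begin{prop}\label{prop:free}
Let $(X,D)$ be a smooth pair, $t\in[0,1]$, and $A$ a nef $\RR$-divisor. If $\xi=K_X+tD+A$ is not pseudo-effective, then $\xi\cdot C<0$ for some free curve $C$.
\end{prop}

\begin{proof}
Choose an ample $\RR$-divisor $A_0$ such that $\xi+A_0$ is not pseudo-effective. Choose a rational number $t'\in[0,1)$ so close to $t$ that $A+A_0+(t-t')D$ is ample. After perturbing $A_0$, we may assume that this ample class is rational. By Bertini's theorem, $\xi+A_0\equiv K_X+\Delta$ for a klt pair $(X,\Delta)$.

By \cite[Corollary 1.3.3]{BCHM}, a $(K_X+\Delta)$-minimal model program $\phi:X\dashrightarrow Y$ ends with a Mori fiber space $Y\to B$. The effective divisor $\Delta_Y$ is non-negative on the contracted ray, so a general fiber $F$ is a klt Fano variety.

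Theorem \ref{thm:Xu} gives a free curve in the smooth locus of $F$. Along it, $Y$ is smooth and the normal bundle of $F$ is trivial. So it is a free curve in the smooth locus of $Y$. The map $\phi^{-1}$ is an open immersion outside a subset of codimension at least $2$, and a general deformation of the curve avoids this subset \cite[II.3.7]{Kol96}. It lifts to a free curve $C$ in $X$ with $(K_X+\Delta)\cdot C<0$. Hence $\xi\cdot C<0$.
\end{proof}

\subsection{The criterion}
\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Proposition \ref{prop:free} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(4) is trivial.

Assume (4). Some component $Z$ of a cycle representing $[M_x]^{\mathrm{vir}}$ has $\int_Z\psi^{d-2}\ne0$. Proposition \ref{prop:core}(1) gives a sum $\gamma$ of classes of free curves with $\xi\cdot\gamma\le\xi\cdot\beta<0$. A pseudo-effective class is non-negative on free curves, so (1) holds.

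Assume (2), and fix an ample divisor $H$. Among the free curves of negative $\xi$-degree, choose one of least $H$-degree, and let $\beta$ be its class. Freeness gives $d\ge2$ and $u\ge0$. We show that $p_\beta(X,D)>0$.

Let $M_x^\circ\subset M_x$ be the open substack where $m=0$ and $C=\PP^1$. It parametrizes maps through $x$ that are transverse to $D$, with an ordering of the contact points. All these maps are free, so $M_x^\circ$ is smooth of dimension $d-2$.

It is also non-empty. Indeed, the evaluation map on the space of free curves of class $\beta$ is smooth, so a general such curve is transverse to $D$. The transverse ones cover an open subset of $X$ defined over $k$, and this subset contains $x$.

Let $Y_1,\dots,Y_a$ be the closures of the components of $M_x^\circ$. The virtual class restricts to the fundamental class on $M_x^\circ$. Therefore
\[
[M_x]^{\mathrm{vir}}=\sum_i[Y_i]+\sum_j c_j[Z_j],
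\]
where $c_j\in\QQ$ and the $Z_j$ are integral closed substacks of dimension $d-2$ disjoint from $M_x^\circ$.

Suppose that $\int_{Z_j}\psi^{d-2}\ne0$ for some $j$. By Proposition \ref{prop:core}(1), a very general map in $Z_j$ has a free component of negative $\xi$-degree. By minimality, this component has $H$-degree at least $H\cdot\beta$. It is therefore the only non-constant component. Proposition \ref{prop:core}(2) then puts the map in $M_x^\circ$, a contradiction. Hence
\[
p_\beta(X,D)=\sum_i\int_{Y_i}\psi^{d-2}.
\]

Every map in $M_x^\circ$ is birational onto its image. Otherwise the normalization of its image would be a free $\xi$-negative curve of smaller $H$-degree. By Lemma \ref{lem:positive}, every term of the sum is positive.
\end{proof}

\subsection{Proof of the main theorem}
\begin{lem}\label{lem:uniruledD}
Let $(X,D)$ be a smooth pair.
\begin{enumerate}
\item If $D$ is nef, or if some multiple of $D$ moves, then $D$ is not negatively uniruled.
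\item If $D$ is uniruled but not negatively uniruled, then $K_X+tD$ is not pseudo-effective for any $t\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The nef case is clear. If $bD$ moves, then $bD\sim aD+E$, where $a<b$ and $E$ is effective and does not contain $D$. So $(b-a)D|_D$ is linearly equivalent to an effective divisor, and is non-negative on free curves in $D$.

(2) Let $C$ be a free curve in $D$ with $D\cdot C\ge0$. The normal bundle sequence shows that $C$ is free in $X$. By adjunction,
\[
(K_X+tD)\cdot C=K_D\cdot C-(1-t)D\cdot C\le-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:KR}, either $D$ and $D'$ are both uniruled, or neither is. In the first case, neither class is pseudo-effective, by Lemma \ref{lem:uniruledD}(2). In the second case, apply Theorem \ref{thm:criterion} with $A=0$ to both pairs. Condition (4) is the same for the two pairs, by Corollary \ref{cor:invariance}.
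\end{proof}

Combined with known cases of Koll\'ar's conjecture, this gives a version of that conjecture for pairs.

\begin{cor}
In the situation of Theorem \ref{thm:main}, assume that $X$ is a threefold or a Fano variety. If $X$ contains a very free curve of negative $(K_X+tD)$-degree, then $X'$ contains a very free curve of negative $(K_{X'}+tD')$-degree.
\end{cor}

\begin{proof}
By \cite{Tian} or \cite[Theorem 1.2]{Wu1}, $X'$ is rationally connected. By Theorem \ref{thm:main} and Proposition \ref{prop:free}, it has a free curve of negative $(K_{X'}+tD')$-degree. Attach sufficiently many deformations of this curve to a general very free curve. The resulting comb smooths to a very free curve of negative degree \cite[II.7]{Kol96}.
\end{proof}

\section{Pairs with big boundary}

\begin{prop}\label{prop:big}
Let $(X,D)$ be a smooth pair with $D$ big.
\begin{enumerate}
\item $\bar\kappa(X,D)=n$ if and only if $K_X+tD$ is pseudo-effective for some $t\in[0,1)$.
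\item $\bar\kappa(X,D)=-\infty$ if and only if $K_X+D$ is not pseudo-effective.
\item In all other cases, $\bar\kappa(X,D)$ is the Kodaira dimension $\kappa(D)$ of the variety $D$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) holds because $D$ is big and the big cone is the interior of the pseudo-effective cone.

If $K_X+D$ is not pseudo-effective, then $\bar\kappa(X,D)=-\infty$. So suppose that it is pseudo-effective. By Lemma \ref{lem:uniruledD}, $D$ is not uniruled.

Write $D\sim_\QQ A+E$ with $A$ ample and $E$ effective. The coefficient of $D$ in $E$ is less than $1$, since otherwise $-A$ would be $\QQ$-effective. Take $A$ general and $\epsilon>0$ small and rational. Then
\[
\Delta=(1-\epsilon)D+\epsilon(A+E)\sim_\QQ D
\]
is a big klt boundary. By \cite{BCHM}, a $(K_X+\Delta)$-minimal model program $X\dashrightarrow Y$ ends with a good minimal model. Let $D_Y$ be the push-forward of $D$. There is then a fibration $g:Y\to B$ with
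\[
K_Y+D_Y\sim_\QQ g^*A_B,\qquad A_B\text{ ample},\qquad \dim B=\bar\kappa(X,D).
\]
This proves (2).

Now assume $\dim B<n$. The divisors contracted by the program are uniruled \cite{Kaw}, so $D$ is not contracted. Since $D_Y$ is big and $g$ has positive dimensional fibers, $D_Y$ dominates $B$. For sufficiently divisible $b$, the sections of $b(K_X+D)$ therefore restrict to sections of $bK_D$ that map $D$ dominantly to $B$. Hence $\kappa(D)\ge\dim B$.

Every step of the program is $(K_X+D)$-negative. So $(Y,D_Y)$ is plt and $D_Y$ is normal \cite[Proposition 5.51]{KM}. By adjunction, there is an effective $\QQ$-divisor $\Gamma$ on $D_Y$ with
\[
K_{D_Y}+\Gamma\sim_\QQ g^*A_B|_{D_Y}.
\]
A section of $bK_D$ gives a section of $bK_{D_Y}$, and hence of $b(K_{D_Y}+\Gamma)$. Thus $\kappa(D)\le\dim B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kodaira}]
Big divisors are not negatively uniruled, so Theorem \ref{thm:main} applies. Case (1) follows from Proposition \ref{prop:big}(1) and (2). Case (2) then follows from Proposition \ref{prop:big}(3).

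If $n\le3$, then $D$ and $D'$ are diffeomorphic curves or surfaces. They have the same Kodaira dimension; for surfaces this is a theorem of Friedman and Qin \cite{FQ}. So case (3) reduces to case (2).
\end{proof}

\end{document}
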